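\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\W}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[From Hele-Shaw to the obstacle problem]{From Hele-Shaw to the obstacle problem:\\ a short proof that flat fronts are $C^{1,\alpha}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
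Chang-Lara and Guillen proved that the free boundary of a flat viscosity solution of the one phase Hele-Shaw problem is a graph whose spatial gradient is H\"older continuous in space and time, with an estimate linear in the flatness. We give a short proof that uses only the maximum principle and interior estimates for the Laplacian. Radial barriers show that the time integral of a local viscosity solution solves the obstacle problem. One comparison lemma, used twice, then gives the estimate, together with a Lipschitz bound in time. Solutions may be discontinuous on a set of times of measure zero, and an example shows that the estimate fails without this restriction.
\end{abstract}

\subjclass{35R35, 35B65, 35D40}
\keywords{Hele-Shaw, free boundary problems, $C^{1,\alpha}$ estimates, obstacle problem}

\maketitle

\section{Introduction}\label{sec:intro}

In the one phase Hele-Shaw problem a fluid fills the region $\W(t)=\{u(\cdot,t)>0\}$ and is pushed outwards by its pressure $u\geq0$. The equations are
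\begin{alignat}{2}
\label{eq:harmonic} \Delta u&=0 &&\quad\text{in }\W(t),\\
\label{eq:fb} \frac{\p_tu}{|Du|}&=|Du| &&\quad\text{on }\G(t)=\p\W(t),
\end{alignat}
where the left side of \eqref{eq:fb} is the outer normal speed of the free boundary $\G(t)$.

For smooth solutions the two equations combine into $\p_t\chi_{\W}=\Delta u$. Hence, away from the initial fluid region, the function $w=\int u\,dt$ solves the obstacle problem
\begin{equation}\label{eq:obstacle_intro}
\Delta w=\chi_{\{w>0\}}
\end{equation}
at every time. This paper justifies that computation for local viscosity solutions and uses it to give an elementary proof of the main theorem of Chang-Lara and Guillen \cite{CLG}. Notation and the notion of solution are in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
There are $\e_0,\alpha\in(0,1)$ and $C>0$, depending only on the dimension, with the following property. Let $u$ be a viscosity solution of \eqref{eq:harmonic}--\eqref{eq:fb} in $B_1\times(-1,0]$ such that, for some $\e\in(0,\e_0)$,
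\begin{equation}\label{eq:flat}
(x_n+t-\e)_+\leq u(x,t)\leq(x_n+t+\e)_+ .
\end{equation}
Then there is a function $\bar u$ on $Q=B^{n-1}_{1/2}\times(-1/2,0]$ such that
\[
\G(t)\cap B_{1/2}=\{x\in B_{1/2}:x_n=-t-\e\bar u(x',t)\}\qquad\text{for every }t\in(-1/2,0],
\]
and
\[
\|D'\bar u\|_{C^\alpha(Q)}+\|\p_t\bar u\|_{L^\infty(Q)}\leq C.
\]
\end{theorem}

The bound on $D'\bar u$ is the theorem of \cite{CLG}. The bound on $\p_t\bar u$ is a by-product of our argument. No modulus of continuity of $u$ in time is assumed.

\begin{remark}\label{rem:envelopes}
Our definition of solution asks that the semicontinuous envelopes $u^*$ and $u_*$ agree at almost every time. This covers continuous solutions, and solutions with countably many jumps in time. The condition is not written in \cite{CLG}, but the proof there uses the stronger property $u^*=u_*$ in the positivity set at all times. Indeed, the hodograph transform of \cite{CLG} contains both envelopes, and in \cite[Section 3]{CLG} it is taken to be single valued away from the free boundary. The condition cannot simply be dropped: Proposition \ref{prop:example} shows that the estimate is then false.
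\end{remark}

\subsection{Literature overview}

We recall the work closest to ours and the origin of the ideas we use.

\textbf{Weak formulations.} Integration in time goes back to Baiocchi \cite{Bai} and Duvaut, and was applied to Hele-Shaw by Elliott and Janovsk\'y \cite{EJ}; see \cite{AK,CKM} for recent developments. Viscosity solutions were introduced by Kim \cite{Kim03}. Kim and Mellet \cite{KM} identified the two notions for an initial-boundary value problem, by showing that the variational solution gives a viscosity solution and invoking uniqueness. Theorem \ref{thm:main} concerns an arbitrary local solution, for which no uniqueness theorem is at hand. We therefore prove the implication from viscosity to weak solutions directly, in Theorem \ref{thm:weak}. We are not aware of an earlier proof of this local statement. Extrema over balls, which we use for it, are a standard regularization \cite{Caf87,Kim03}. Passing from viscosity to distributional inequalities by regularization is familiar from Ishii's work on linear equations \cite{Ish}.

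\textbf{Regularity of viscosity solutions.} Lipschitz and flat fronts were studied with cones of monotonicity by Kim \cite{Kim06} and by Choi, Jerison and Kim \cite{CJK07,CJK09}. Kim and Zhang \cite{KZ} and Zhang \cite{Zha} allow source and drift terms. In \cite{Kim06,CLG,KZ} the obstacle problem is used to obtain further smoothness after some regularity has been proved by other means. Here it is the first step.

The proof in \cite{CLG} follows the linearization method of De Silva \cite{DS}. It combines a Harnack inequality for a multi-valued hodograph transform, a bootstrap by blow-up, a comparison of two regularized solutions under conformal deformations, and a Liouville theorem for nonlocal parabolic equations. De Silva, Forcillo and Savin \cite{DFS} developed a linearization method for the Stefan problem. Such methods are meant to reach problems without divergence structure, whereas ours depends on that structure.

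\textbf{The obstacle problem.} Sections \ref{sec:lip} and \ref{sec:holder} are a quantitative form of a classical argument, and we prove everything that we take from it. Lemma \ref{lem:comparison} and its application to directional derivatives are due to Caffarelli \cite{Caf77,Caf98}; see also \cite[Chapter 4]{PSU}. Comparing $\p_tw$ with spatial derivatives goes back to \cite{Caf78}, and is used for Hele-Shaw in \cite{CKM}. The quotient $\p_iw/\p_nw$ was used by Athanasopoulos and Caffarelli \cite{AC} together with the boundary Harnack principle. Our Lemma \ref{lem:decay} replaces that principle, in the spirit of De Silva and Savin \cite{DSS} and Allen and Shahgholian \cite{AS}.

\subsection{Overview of the method}

The proof has three steps.

\textbf{Weak formulation:} Let $m$ be the maximum, or the minimum, of $u$ over the ball of radius $|\rho|$ about $x$. A radial barrier compares the speed at which the front moves relative to $x$ with $\p_\rho m$. On the other hand $m$ is subharmonic, or superharmonic, and $|D_xm|=\p_\rho m$. An integration by parts and an average in $\rho$ turn these facts into the two inequalities that make up $\p_t\chi_\W=\Delta u$.

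\textbf{Lipschitz estimate:} By \eqref{eq:flat}, the functions $\p_iw$ for $i<n$ and $u-\p_nw$ are of size $\e$. They are harmonic in $\W(t)$ and vanish on $\G(t)$. The maximum principle bounds them by $C\e\,\p_nw$, which says that $\bar u$ is Lipschitz in space and time.

\textbf{H\"older estimate:} The same comparison, at smaller scales, shows that the oscillation of $\p_iw/\p_nw$ decays geometrically. Interpolation then gives the regularity of $D'\bar u$ in time.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We take $n\geq2$ and write $x=(x',x_n)$ and $D'=(\p_1,\dots,\p_{n-1})$. Balls in $\R^n$ and $\R^{n-1}$ are denoted by $B_r(x)$ and $B_r^{n-1}(x')$, with the center omitted when it is the origin. We set
\[
\W(t)=\{x\in B_1:u(x,t)>0\},\qquad \G(t)=\p\W(t)\cap B_1 .
\]
The functions $u^*$ and $u_*$ are the upper and lower semicontinuous envelopes of $u$ in $(x,t)$. A \emph{continuity time} is a time $t$ with $u^*(\cdot,t)=u_*(\cdot,t)$. At such a time, $u(\cdot,s)\to u(\cdot,t)$ locally uniformly as $s\to t$. Constants are \emph{universal} if they depend only on $n$. The letters $C$ and $c$ denote positive universal constants.

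\subsection{Viscosity solutions}

A \emph{comparison function} is a continuous function $v\geq0$, defined near a point of space-time, whose free boundary is a $C^1$ moving hypersurface, and such that $v(\cdot,t)$ is $C^2$ in its positivity set and $C^1$ up to the free boundary. It is a \emph{strict subsolution} if $\Delta v\geq0$ in $\{v>0\}$ and the outer normal speed of its free boundary is less than $|Dv|$. It is a \emph{strict supersolution} if $\Delta v\le0$ in $\{v>0\}$ and the speed is greater than $|Dv|$.

\begin{definition}\label{def:visc}
A bounded function $u:B_1\times(-1,0]\to[0,\infty)$, continuous in $x$ and lower semicontinuous in $t$, is a \emph{viscosity solution} if:
\begin{enumerate}[label=(\alph*)]
\item $u(\cdot,t)$ is harmonic in $\W(t)$ for every $t$.
\item The sets $\W(t)$ increase with $t$, and their closures vary continuously in the Hausdorff distance.
\item No strict subsolution touches $u_*$ from below, and no strict supersolution touches $u^*$ from above, at a point that lies both on $\G(t)$ and on its own free boundary.
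\item Almost every $t$ is a continuity time.
\end{enumerate}
\end{definition}

Condition (d) was discussed in Remark \ref{rem:envelopes}. Conditions (a)--(c) are the definition of \cite[Section 2.2]{CLG}, read with the usual conventions of \cite{Kim03}. First, test functions are strict, since otherwise a planar front would be excluded by touching itself. Second, the fluid region is $\{u>0\}$ and its whole boundary is tested. In \cite{CLG} the free boundary is written as $\p\supp u$. This is the same set unless $u$ vanishes inside its support, and the comparison principle used there needs the test at such zeros as well. Our proof shows that there are none in the region covered by Theorem \ref{thm:main}.

By (a), $u(\cdot,t)$ is subharmonic in $B_1$.

\subsection{Classical facts}

Besides the maximum principle and the mean value property, we use the following.

\emph{Interior estimates} \cite[Theorems 3.9, 8.17, 8.18]{GT}. If $f$ is continuous and $|\Delta f|\leq L$ in $B_r(x)$ in the sense of distributions, then $f\in C^1(B_r(x))$ and
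\begin{equation}\label{eq:gradient}
|Df(x)|\leq C\Big(r^{-1}\sup_{B_r(x)}|f|+rL\Big).
\end{equation}
If also $f\geq0$, then Harnack's inequality holds:
\begin{equation}\label{eq:harnack}
\sup_{B_{r/2}(x)}f\leq C\big(f(x)+r^2L\big).
\end{equation}

\emph{Hadamard's three spheres theorem} \cite[Chapter 2]{PW}. Let $\Phi$ be a primitive of $|\rho|^{1-n}$ on each half line, so that $\Phi(|y|)$ and $\Phi(-|y|)$ are harmonic for $y\neq0$. If $f$ is continuous and subharmonic in a ball centered at $x$, then $\max_{\p B_\rho(x)}f$ is a convex function of $\Phi(\rho)$. This is the maximum principle in annuli.

\emph{Functions of one variable.} At a point where it is differentiable, a monotone function can be touched from either side by a $C^1$ function. If $f$ is continuous on an open interval, and every $C^1$ function touching $f$ from below has slope at least $-L$ at the contact point, then $f(t)+Lt$ is nondecreasing.

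\section{Weak Formulation}\label{sec:weak}

The result of this section does not use flatness.

\begin{theorem}\label{thm:weak}
Let $u$ be a viscosity solution and $-1<t_0<t_1\leq0$. Then, as distributions in $B_1$,
\[
\chi_{\overline{\W(t_1)}}-\chi_{\overline{\W(t_0)}}\ \leq\ \Delta\int_{t_0}^{t_1}u\,dt\ \leq\ \chi_{\W(t_1)}-\chi_{\W(t_0)} .
\]
\end{theorem}

Fix a small $r>0$. For $x\in B_{1-3r}$ and $|\rho|\leq3r$ let
\[
m(x,\rho,t)=\begin{cases}\max_{\bar B_\rho(x)}u(\cdot,t)&\text{if }\rho\geq0,\\[2pt] \min_{\bar B_{|\rho|}(x)}u(\cdot,t)&\text{if }\rho\leq0.\end{cases}
\]
Let $d(x,t)$ be the signed distance $\dist(x,\W(t))-\dist(x,\R^n\setminus\W(t))$, truncated to the interval $[-2r,2r]$. The function $m$ is continuous in $(x,\rho)$ and nondecreasing in $\rho$. For $|\rho|<2r$,
\begin{equation}\label{eq:positive}
m(x,\rho,t)>0\quad\Longleftrightarrow\quad\rho>d(x,t).
\end{equation}
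By Definition \ref{def:visc}(b), $d$ is nonincreasing in $t$ and $d_+$ is continuous in $t$. So for each $x$ the speed
\[
V=-\p_td\geq0
\]
exists at almost every time, and $\int V\,dt\leq4r$.

We prove both inequalities at once, with the help of a sign $\s=\pm1$. The lower bound corresponds to $\s=1$ and the upper bound to $\s=-1$. Write $I_\s=\{\rho:0<\s\rho<2r\}$.

The first lemma is the only place where the free boundary condition is used.

\begin{lemma}\label{lem:speed}
Fix $x\in B_{1-3r}$.
\begin{enumerate}[label=(\alph*)]
\item The function $d(x,\cdot)$ is Lipschitz on the interval of times where $r/4<d<2r$.
\item Let $s<0$ be a continuity time at which $V(x,s)$ exists and $d(x,s)\in I_\s$. Then at $(x,s)$,
\[
\s\,\p_\rho m\geq\s V\,|d/\rho|^{n-1}\qquad\text{for a.e. }\rho\in I_\s\text{ with }\rho>d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $x$ from the notation. Let $s<0$ be any time with $d(s)\in I_\s$. Let $\psi$ be a $C^1$ function with $\s\psi\leq\s d$ near $s$ and $\psi(s)=d(s)$. Given $K>0$ and $R\in(d(s),3r]$ with $\s R>0$, suppose that
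\begin{equation}\label{eq:sphere}
\s\,m(R,t)\leq\s K\big(\Phi(R)-\Phi(\psi(t))\big)\qquad\text{for all $t$ near $s$}.
\end{equation}
We claim that
\begin{equation}\label{eq:speed}
-\s\psi'(s)\leq\s K|d(s)|^{1-n}.
\end{equation}

Consider the radial function
\[
v(y,t)=K\big(\Phi(\s|y-x|)-\Phi(\psi(t))\big)_+ .
\]
It is harmonic in the annulus about $x$ with radii $|\psi(t)|$ and $|R|$. Its free boundary $\p B_{|\psi(t)|}(x)$ has outer normal speed $-\psi'(t)$, and there $|Dv|=K|\psi(t)|^{1-n}$. For $t$ near $s$ we compare $u$ and $v$ in the annulus, using \eqref{eq:sphere} on $\p B_{|R|}(x)$.
\begin{itemize}
\item If $\s=1$, then $u$ is subharmonic and vanishes in $\bar B_{\psi(t)}(x)$. Hence $u\leq v$ in $B_R(x)$.
\item If $\s=-1$, the annulus lies in $\W(t)$, where $u$ is harmonic. Hence $u\geq v$ outside $B_{|R|}(x)$.
\end{itemize}
The sphere $\p B_{|d(s)|}(x)$ contains a point of $\G(s)$. At that point $v$ touches $u^*$ from above if $\s=1$, and $u_*$ from below if $\s=-1$. So \eqref{eq:speed} follows from Definition \ref{def:visc}(c).

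For (a), take $\s=1$, $R=3r$ and $K=1+\sup u/(\Phi(3r)-\Phi(2r))$. Then \eqref{eq:sphere} holds. By \eqref{eq:speed}, every $C^1$ function touching $d$ from below in the given interval has slope at least $-K(r/4)^{1-n}$. Since $d$ is continuous and nonincreasing there, it is Lipschitz.

For (b), choose $\psi$ as above, so that $\psi'(s)=-V$. As $s$ is a continuity time, \eqref{eq:sphere} holds for every $K>0$ with $\s K>\s\,m(R,s)/(\Phi(R)-\Phi(d))$. Thus \eqref{eq:speed} gives
\[
\s V|d|^{n-1}\leq\frac{\s\,m(R,s)}{\Phi(R)-\Phi(d)} .
\]
By the three spheres theorem applied to $\s u$, the function $\s m$ is convex in $\Phi(\rho)$ for $\rho\in I_\s$ with $\rho\geq d$. It vanishes at $\rho=d$. So the right side above, which is the slope of a chord, is at most the slope $\s|R|^{n-1}\p_\rho m(R,s)$ at its right endpoint, whenever this derivative exists.
\end{proof}

\begin{lemma}\label{lem:m}
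Fix $t$. In the open set $\{(x,\rho):\rho\in I_\s,\ m>0\}$ the function $m$ is locally Lipschitz, $\s m$ is subharmonic in $x$, and $|D_xm|=\p_\rho m$ almost everywhere.
\end{lemma}

\begin{proof}
In this set the maximum principle gives $\s m(x,\rho)=\max_{|e|=1}\s u(x+\rho e)$, and all extremal points lie in $\W(t)$. So $\s m$ is locally the maximum of a compact family of smooth functions that are harmonic in $x$. This proves the first two claims.

At a point where $m$ is differentiable, let $y=x+\rho e$ be extremal. Then $D_xm=Du(y)$ and $\p_\rho m=Du(y)\cdot e$. Since $y$ is an extremum of $u$ on the sphere, $Du(y)$ is parallel to $e$. As $\p_\rho m\geq0$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $0\leq\varphi\in C_c^\infty(B_1)$, and take $r$ so small that $\supp\varphi\subset B_{1-3r}$. Let $g=g(\rho)\geq0$ be continuous, with integral one and support in $\{r/2\leq\s\rho\leq r\}$.

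\textbf{Step 1: A fixed time.} By Fubini's theorem, almost every $t$ is a continuity time at which $V(\cdot,t)$ is defined almost everywhere and integrable. We show that for such $t$,
\begin{equation}\label{eq:slice}
\s\iint m\,g\,\Delta\varphi\,d\rho\,dx\ \geq\ \s\int V\,g(d)\,\varphi\,dx .
\end{equation}

For $\eta>0$ let $F$ be smooth and convex, with $F=0$ on $[0,\eta]$ and $F'=1$ on $[2\eta,\infty)$. For each $\rho\in\supp g$, the function $\varphi F'(m)$ is nonnegative, Lipschitz and compactly supported in $\{m>0\}$. Test the inequality $\s\Delta_xm\geq0$ with it and integrate against $g$. By Lemma \ref{lem:m},
\[
\s\iint F(m)\,g\,\Delta\varphi\,d\rho\,dx\ \geq\ \s\iint F''(m)\,(\p_\rho m)^2\,g\,\varphi\,d\rho\,dx .
\]
For small $\eta$ we may discard from the right side the points $x$ with $d\notin I_\s$. If $\s=1$, this is because the integrand is nonnegative. If $\s=-1$, the integrand vanishes at these points. Indeed, on $\supp(g\varphi)$ we have $m=0$ where $d\geq0$, while $m$ has a positive lower bound on the compact subset where $d=-2r$.

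Now apply Lemma \ref{lem:speed}(b) to one of the two factors $\p_\rho m$:
\[
\s\iint F(m)\,g\,\Delta\varphi\,d\rho\,dx\ \geq\ \s\int_{\{d\in I_\s\}}V\varphi\left(\int|d/\rho|^{n-1}g(\rho)\,\p_\rho\big[F'(m)\big]\,d\rho\right)dx .
\]
As a function of $\rho\in I_\s$, $F'(m)$ is locally Lipschitz and nondecreasing, with values in $[0,1]$. By \eqref{eq:positive} it converges to $\chi_{\{\rho>d\}}$ as $\eta\to0$. So the inner integral is at most $4^{n-1}\max g$, and it converges to $g(d)$. Also $F(m)\to m$ uniformly. Dominated convergence gives \eqref{eq:slice}.

\textbf{Step 2: Integration in time.} Let $G(a)=\int_a^\infty g$. For each $x$, the function $t\mapsto G(d(x,t))$ is nondecreasing, with derivative $Vg(d)$ almost everywhere. Hence
\[
\int_{t_0}^{t_1}Vg(d)\,dt\leq G(d(x,t_1))-G(d(x,t_0)).
\]
If $\s=1$ this function is Lipschitz, by Lemma \ref{lem:speed}(a) and the continuity of $d_+$, so equality holds. For either sign, \eqref{eq:slice} therefore yields
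\[
\s\int_{t_0}^{t_1}\!\!\iint m\,g\,\Delta\varphi\,d\rho\,dx\,dt\ \geq\ \s\int\big[G(d(x,t_1))-G(d(x,t_0))\big]\varphi\,dx .
\]
Finally let $r\to0$. Then $\int mg\,d\rho\to u$ pointwise and boundedly. Moreover $G(d(\cdot,t))$ converges pointwise to $\chi_{\overline{\W(t)}}$ if $\s=1$, and to $\chi_{\W(t)}$ if $\s=-1$. This gives the two inequalities.
\end{proof}

\section{Lipschitz Estimate}\label{sec:lip}

From now on $u$ satisfies \eqref{eq:flat} with $\e<\e_0\leq1/40$. For $x\in B_{9/10}$ and $t\in[-1/2,0]$ define
\[
w(x,t)=\int_{-1}^tu(x,\tau)\,d\tau .
\]
We have $w(x,t)>0$ exactly when $x\in\W(t)$, because the sets $\W(t)$ increase and $u$ is lower semicontinuous in time. By \eqref{eq:flat}, $u$ vanishes in $B_{9/10}$ up to time $t_0=-19/20$. So Theorem \ref{thm:weak} gives $\chi_{\overline{\W(t)}}\leq\Delta w\leq\chi_{\W(t)}$ in $B_{9/10}$. Together with the integral of \eqref{eq:flat}, this gives
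\begin{equation}\label{eq:obstacle}
\Delta w=\chi_{\{w>0\}},\qquad \tfrac12(x_n+t-\e)_+^2\leq w\leq\tfrac12(x_n+t+\e)_+^2 .
\end{equation}
In particular $w(\cdot,t)$ is $C^1$, and $Dw=0$ wherever $w=0$.

\begin{proposition}\label{prop:cone}
If $\e_0$ is small enough, then in $B_{4/5}\times[-1/2,0]$,
\[
\p_nw\geq w\qquad\text{and}\qquad|D'w|+|u-\p_nw|\leq C\e\,\p_nw .
\]
\end{proposition}

At a fixed time, call a function \emph{admissible} if it is continuous, harmonic in $\{w>0\}$, and zero on $\{w=0\}$. The functions $u,\p_1w,\dots,\p_nw$ and their linear combinations are admissible. The following lemma is Caffarelli's.

\begin{lemma}\label{lem:comparison}
Let $w\geq0$ be continuous in $\bar B_r(z)$ with $\Delta w=1$ in $\{w>0\}$, and let $h$ be admissible in $\bar B_r(z)$. If $h-w\geq-r^2/(2n)$ on $\p B_r(z)$, then $h(z)\geq w(z)$.
\end{lemma}

\begin{proof}
If $w(z)=0$ there is nothing to prove. Otherwise, note that $h-w+|x-z|^2/(2n)$ is harmonic in $B_r(z)\cap\{w>0\}$ and nonnegative on the boundary of this set. So it is nonnegative at $z$.
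\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Fix $t$, and let $\ell(x)=(x_n+t)_+\leq1$ and $f=w-\ell^2/2$. By \eqref{eq:obstacle},
\[
|f|\leq\e(\ell+\e),\qquad|\Delta f|\leq1,\qquad\Delta f=0\ \text{ in }\{\ell>\e\}.
\]
For $x\in B_{17/20}$, apply \eqref{eq:gradient} to $f$ in the ball $B_\e(x)$ if $\ell(x)\leq2\e$, and in $B_{\ell(x)/20}(x)$ otherwise. In both cases we get
\[
|Dw-\ell e_n|\leq C\e\qquad\text{in }B_{17/20}.
\]
Also $|u-\ell|\leq\e$. So if $h$ is one of $\p_1w,\dots,\p_{n-1}w$ or $u-\p_nw$, then $|h|\leq C_0\e$ in $B_{17/20}$, with $C_0$ universal.

Let $r=1/20$ and $\kappa=r^2/(4n)$. The admissible functions $H_\pm=\p_nw\pm\kappa h/(C_0\e)$ satisfy
\[
H_\pm-w\geq\ell-\tfrac12\ell^2-C\e-\kappa\geq-2\kappa\qquad\text{in }B_{17/20},
\]
provided $\e_0$ is small. Lemma \ref{lem:comparison} gives $H_\pm\geq w\geq0$ at every point of $B_{4/5}$. Hence $|h|\leq C\e\,\p_nw$. Averaging $H_+$ and $H_-$ gives $\p_nw\geq w$.
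\end{proof}

\begin{corollary}\label{cor:graph}
There is a function $\bar u:B^{n-1}_{11/20}\times[-1/2,0]\to[-1,1]$, Lipschitz in $(x',t)$ with a universal constant, such that for $x\in B_1$ with $|x'|<11/20$,
\[
x\in\W(t)\quad\Longleftrightarrow\quad x_n>-t-\e\bar u(x',t).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:flat}, only the strip $|x_n+t|\leq\e$ is in question. Consider $\tilde w(x,t)=w(x-te_n,t)$ on the convex set
\[
\{|x'|<11/20,\ |x_n|<2\e,\ -1/2\leq t\leq0\},
\]
where $x-te_n\in B_{4/5}$. This function is Lipschitz, and $\p_t\tilde w$ equals $u-\p_nw$, evaluated at $(x-te_n,t)$, almost everywhere. By Proposition \ref{prop:cone},
\[
|D'\tilde w|+|\p_t\tilde w|\leq C\e\,\p_n\tilde w .
\]
So $\tilde w$ is nondecreasing in every direction $(y',y_n,\tau)$ with $y_n\geq C\e|(y',\tau)|$. It vanishes for $x_n\leq-\e$ and is positive for $x_n>\e$. Its positivity set is therefore the region above the graph of a $C\e$-Lipschitz function of $(x',t)$, which we call $-\e\bar u$.
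\end{proof}

\section{H\"older Estimate}\label{sec:holder}

Fix $t\in[-1/2,0]$, a point $z\in\G(t)$ with $|z'|<21/40$, and a radius $r\leq1/40$. Then $|z|<3/4$. So $B_{4r}(z)\subset B_{9/10}$, and the results of Section \ref{sec:lip} apply in $B_r(z)$. In particular $\p_nw>0$ in $B_r(z)\cap\W(t)$.

\begin{proposition}\label{prop:holder}
If $\e_0$ is small enough, there is a universal $\beta\in(0,1)$ such that, for $i<n$,
\[
\osc_{B_r(z)\cap\W(t)}\frac{\p_iw}{\p_nw}\leq C\e r^\beta .
\]
\end{proposition}

This follows by iterating the next lemma.

\begin{lemma}\label{lem:decay}
If $\e_0$ is small enough, there is a universal $\theta\in(0,1/2)$ with the following property. If $h$ is admissible and $0\leq h\leq\p_nw$ in $B_r(z)$, then one of the inequalities
\[
h\geq\theta\,\p_nw,\qquad h\leq(1-\theta)\,\p_nw
\]
holds throughout $B_{r/4}(z)$.
\end{lemma}

\begin{proof}
Replacing $w$ by $r^{-2}w(z+rx)$ and $h$ by $r^{-1}h(z+rx)$, we may assume that $z=0$ and $r=1$. Now $w\geq0$ and $|\Delta w|\leq1$ in $B_4$, and $w(0)=0$. By \eqref{eq:harnack} and \eqref{eq:gradient}, $|Dw|\leq M$ in $B_1$ for a universal $M\geq1$. Set
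\[
\kappa=\frac1{64n},\qquad\delta=\frac{\kappa}{2M}.
\]
By Proposition \ref{prop:cone} and Corollary \ref{cor:graph}, if $\e_0$ is small then in $B_1$ we have
\[
|Dw|\leq2\,\p_nw,\qquad w>0\ \text{ for }x_n>\delta/2,\qquad w=0\ \text{ for }x_n<-\delta/2 .
\]

In the ball $B=B_{1/4}(e_n/2)$, the divergence theorem and the mean value property give
\[
|B|=\int_B\Delta w\leq2\int_{\p B}\p_nw=2\,|\p B|\;\p_nw(e_n/2).
\]
So $\p_nw(e_n/2)\geq1/(8n)$. Replacing $h$ by $\p_nw-h$ if necessary, we may assume that $h(e_n/2)\geq1/(16n)$. Harnack's inequality in $B_1\cap\{x_n>\delta/2\}$ then gives $h\geq c$ in $B_{1/2}\cap\{x_n\geq\delta\}$. In this set $(M/c)h\geq M\geq w$. In the rest of $B_{1/2}$ we have $h\geq0$ and $w\leq2\delta M=\kappa$. Hence the admissible function
\[
H=\frac Mc\,h-\frac\kappa M\,\p_nw
\]
satisfies $H-w\geq-2\kappa=-(1/4)^2/(2n)$ in $B_{1/2}$. Lemma \ref{lem:comparison}, in balls of radius $1/4$, gives $H\geq0$ in $B_{1/4}$. This is the first alternative, for any $\theta\leq c\kappa/M^2$.
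\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
Let $a$ and $b$ be the infimum and supremum of $\p_iw/\p_nw$ in $B_r(z)\cap\W(t)$. If $a<b$, apply Lemma \ref{lem:decay} to $h=(\p_iw-a\,\p_nw)/(b-a)$. It shows that the oscillation in $B_{r/4}(z)\cap\W(t)$ is at most $(1-\theta)(b-a)$. For $r=1/40$ the oscillation is at most $C\e$, by Proposition \ref{prop:cone}. Iterating gives the result with $4^{-\beta}=1-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:graph} gives the graph representation and the bound on $\p_t\bar u$. It also shows that $\G(t)$ and $\p\supp u(\cdot,t)$ agree over $B^{n-1}_{11/20}$. It remains to estimate $D'\bar u$.

Fix $t$. By Propositions \ref{prop:cone} and \ref{prop:holder}, the vector field $q=D'w/\p_nw$ has a limit at each point of $\G(t)$ lying over $B^{n-1}_{21/40}$. These limits satisfy
\[
|q(z)|\leq C\e,\qquad|q(z)-q(\tilde z)|\leq C\e|z-\tilde z|^\beta .
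\]
For small $\eta>0$, the level set $\{w=\eta\}$ is a smooth graph $x_n=\gamma_\eta(x')$ over $B^{n-1}_{21/40}$, with $D'\gamma_\eta=-q(x',\gamma_\eta)$. As $\eta\to0$, $\gamma_\eta$ decreases to $-t-\e\bar u(\cdot,t)$. By dominated convergence, $\e D'\bar u$ equals the boundary value of $q$. Therefore
\[
\|D'\bar u(\cdot,t)\|_{C^\beta(B^{n-1}_{21/40})}\leq C\qquad\text{for every }t\in[-1/2,0].
\]

Now let $x'\in B^{n-1}_{1/2}$, let $e\in\R^{n-1}$ be a unit vector, and let $0<\lambda\leq1/40$. At every time, $\p_e\bar u(x',\cdot)$ differs by at most $C\lambda^\beta$ from the difference quotient of $\bar u$ with step $\lambda e$. Since $\bar u$ is Lipschitz in time,
\[
|\p_e\bar u(x',t)-\p_e\bar u(x',s)|\leq C\Big(\lambda^\beta+\frac{|t-s|}{\lambda}\Big).
\]
Taking $\lambda=|t-s|^{1/(1+\beta)}/40$ proves the theorem with $\alpha=\beta/(1+\beta)$.
\end{proof}

\section{Further Results}\label{sec:further}

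This section is not needed for the proof of Theorem \ref{thm:main}. It shows that condition (d) of Definition \ref{def:visc} cannot be removed. At a time when $u^*\neq u_*$, condition (c) only confines the speed to the interval between $|Du_*|$ and $|Du^*|$. If such times have positive measure, this freedom can be used to create ripples of any frequency. The example uses the classical method of conformal maps for planar flows \cite{GV}.

\begin{proposition}\label{prop:example}
Let $\e\in(0,1/10)$ and $\alpha\in(0,1)$. There is a sequence of functions satisfying \eqref{eq:flat} and all of Definition \ref{def:visc} except (d), whose free boundaries are graphs $x_n=-t-\e\bar u_k(x',t)$ with
\[
[D'\bar u_k(\cdot,0)]_{C^\alpha(B^{n-1}_{1/2})}\to\infty .
\]
\end{proposition}

\begin{proof}
It suffices to treat $n=2$, and we identify $\R^2$ with $\mathbb C$. Let $\delta=\e/10$ and $k\geq4$. Let $\chi$ be the indicator function of a compact nowhere dense subset of $[-1/k,0]$ with measure at least $1/(2k)$. Define Lipschitz functions $p$ and $A$ on $[-1,0]$ by
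\[
\dot p=k\,\frac{\delta\chi-(1-\delta\chi)p}{1-p^2},\quad p(-1)=0,\qquad A(t)=t-\delta\int_{-1}^t\chi-\frac{p^2}{2k}.
\]
Then $0\leq p\leq2\delta$ and $|A-t|\leq2\delta$. Also $\dot p\geq k\delta\chi-2kp$, so $p(0)\geq\delta/(2e^2)$.

The map
\[
f(\zeta,t)=\zeta-iA(t)+\frac{i\,p(t)}{k}\,e^{ik\zeta}
\]
has $\operatorname{Re}f'>0$ on $\{\operatorname{Im}\zeta\geq0\}$, and sends this half plane conformally onto the region above a smooth graph. Let $v(f(\zeta,t),t)=\operatorname{Im}\zeta$ in that region and $v=0$ below it. Put
\[
u=(1-2\delta\chi)\,v .
\]
The function $v$ lies between $(x_2+t-4\delta)_+$ and $(x_2+t+4\delta)_+$, so $u$ satisfies \eqref{eq:flat}. Since $\chi$ is the indicator of a closed nowhere dense set, $u_*=u$ and $u^*=v$.

On the free boundary, where $\zeta=\xi$ is real, we have $|Dv|=1/|f'|$. For almost every $t$, the ratio of the outer normal speed to $|Dv|$ is
\[
\operatorname{Re}\big(i\dot f\,\overline{f'}\big)=\dot A+\frac{p\dot p}{k}-\Big(\frac{\dot p}{k}+p\dot A\Big)\cos k\xi=1-\delta\chi\,(1+\cos k\xi).
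\]
So the speed lies between $|Du|$ and $|Dv|$, and (a) and (b) hold.

To check (c), note that along the free boundary $|Dv|$ is continuous and $|Du|$ is lower semicontinuous in space and time. A comparison function touching $v$ from above has slope at least $|Dv|$ at the contact point. Comparing the fronts at earlier times shows that its speed is at most $|Dv|$. So it is not a strict supersolution. Likewise, a comparison function touching $u$ from below has slope at most $|Du|$ and speed at least $|Du|$, so it is not a strict subsolution.

Finally, the free boundary has slope $-p\sin k\xi/(1-p\cos k\xi)$. At time $0$, this slope changes by $p(0)\geq\e/(20e^2)$ between $\xi=0$ and $\xi=\pi/(2k)$, while $x_1$ changes by at most $\pi/(2k)$. Hence $[D'\bar u_k(\cdot,0)]_{C^\alpha}\geq ck^\alpha$.
\end{proof}

\end{document}
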